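# Large-data asymptotic stability of planar GSQG and Euler fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the planar front of the generalized surface quasi-geostrophic (GSQG) equation with $1<\alpha<2$ attracts, on every half-plane $x<R$, all weak solutions that have finite impulse and take values between the two values of the front. The perturbation may be arbitrarily large, and the interface need not be a graph, smooth, or sharp. We prove the same result for finite-energy perturbations of a vorticity front in the incompressible Euler equations ($\alpha=2$), although in that case the linearized front motion is periodic in time. The proof is based on a monotonicity formula for the impulse.

## 1. Introduction

For $0<\alpha\le2$, the GSQG equation for a scalar $\theta(\mathbf x,t)$, with $\mathbf x=(x,y)\in\mathbb R^2$, is
$$
\theta_t+\mathbf u\cdot\nabla\theta=0,\qquad (-\Delta)^{\alpha/2}\mathbf u=\nabla^\perp\theta,\qquad \nabla^\perp=(-\partial_y,\partial_x). \tag{1.1}
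$$
The family contains the SQG equation ($\alpha=1$) and the Euler equations ($\alpha=2$). A planar front is a steady solution in which $\theta$ is constant on either side of a line.

The asymptotic stability of planar fronts has been studied through the contour dynamics equation for a graph $y=\varphi(x,t)$. Small, smooth, localized graphs exist globally and disperse. This was proved by Córdoba, Gómez-Serrano and Ionescu [CGI] for $0<\alpha<1$, and by Hunter, Shu and Zhang for $\alpha=1$ [HSZ1] and $1<\alpha<2$ [HSZ2]. Ai and Avadanei [AA] lowered the required regularity and proved modified scattering.

This theory leaves two questions open. The first is what happens to large disturbances. They can overturn and shed filaments, and they are not known to remain smooth. Singularities do form for touching patches [JZ] and, when $\alpha<1/4$, for certain unbounded graphs [GP]. The second is what happens when $\alpha=2$. Waves on an Euler front are nondispersive [BH], and they are observed to break repeatedly [D1].

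We give an answer to both questions, locally in space, by working with weak solutions of (1.1). Let $1<\alpha\le2$. After an affine change of $\theta$, a rescaling of time, and possibly a reflection in $x$, the planar front is
$$
\bar\theta=\mathbf 1_{\{y>0\}},\qquad \bar{\mathbf u}=(b|y|^{\alpha-1},0),
$$
with $b>0$ given in (2.1). As in [HSZ2], we use the frame in which the fluid on the front is at rest. We consider solutions with
$$
0\le\theta\le1,\qquad P=\int_{\mathbb R^2}|y|\,|\theta-\bar\theta|\,d\mathbf x<\infty. \tag{1.2}
$$
We call $P$ the impulse. For a graph, $P=\frac12\|\varphi\|_{L^2}^2$.

The main result, Theorem 4.1, implies that for $1<\alpha<2$ **every** global weak solution in this class satisfies
$$
\int_{x<R}|y|\,|\theta-\bar\theta|\,d\mathbf x\to0,\qquad \sup_{x<R}|\mathbf u-\bar{\mathbf u}|\to0\qquad\text{as }t\to\infty, \tag{1.3}
$$
for every $R$. We may even take $R=o(t^{2/(1+\alpha)})$. Thus the planar front is restored whether or not singularities form, and whether or not weak solutions are unique.

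For $\alpha=2$, the same conclusion holds with $R=o(t^{1/2})$ when $\mathbf u-\bar{\mathbf u}$ is bounded in $L^2$. After rescaling, this says that the shear flow $(|y|,0)$ attracts all perturbations of finite impulse and bounded energy whose total vorticity satisfies $|\omega|\le1$. This decay is a nonlinear effect, since all solutions of the linearized front equation are time-periodic.

The theorem has limits. It does not assert that solutions stay smooth, and it does not cover $\alpha\le1$. The first limit in (1.3) cannot hold on the whole plane, because $P$ is conserved.

The closest earlier result for rough solutions is due to Guo and Luo [GL]. They prove local decay of small, compactly supported, bounded vorticity perturbations of a class of Euler shear flows in an infinite channel. Inviscid damping [BM, IJ] is a different mechanism, established for small Gevrey perturbations that are periodic in $x$.

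Our proof uses several known ideas. The impulse is a classical source of Lyapunov stability [D2] and has a local conservation law [MS]. One-way transport of vorticity in a half-plane appears in [ISG]. Monotone weighted masses were used for dispersive equations by Kato [K] and Martel and Merle [MM], and with Poisson weights by Kenig and Martel [KM].

The main new point is that the nonlinear part of the impulse flux has a sign at every amplitude. Up to localization errors, it is the integral of a positive kernel over inverted pairs of points, in which fluid from below the front lies above fluid from the other side. This follows from an exact cancellation with the shear, similar to the calibration of nonlocal perimeters [C]. The linear part of the flux loses its sign when it is localized, and we correct this with a quadratic term built from the Hilbert transform.

Section 2 collects properties of kernels and weights, and Section 3 derives two balance laws. In Section 4, we state the main theorem and reduce it to three lemmas, which are proved in Sections 5–7. Appendix A constructs global weak solutions for all data satisfying (1.2).

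## 2. Preliminaries

Set $\gamma=2-\alpha\in[0,1)$. We write $\mathbf z=(z_1,z_2)=\mathbf x-\mathbf x'$. A prime on a function always means evaluation at $\mathbf x'$ or $x'$, and never a derivative. The symbol $\iint_<$ denotes integration over the pairs $(\mathbf x,\mathbf x')$ with $|y'|<|y|$.

Let $H$ be the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. For real $f\in L^2(\mathbb R)$, the function $f_+=\frac12(f+iHf)$ extends holomorphically to the upper half-plane, and
$$
f_+(is)=\int f\,c_s\,dx,\qquad c_s(x)=\frac1{2\pi i(x-is)}.
$$
We use Hilbert's inequality $\iint|ff'|(|x|+|x'|)^{-1}\,dx\,dx'\lesssim\|f\|_{L^2}^2$. Applied to $\hat f$, it gives $\int_0^\infty|f_+(is)|^2ds\lesssim\|f\|_{L^2}^2$.

We fix $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$, and let $\chi_s=s^{-1}\chi(\cdot/s)$.

### 2.1. Kernels

We normalize time so that the Green's function is $G=|\mathbf z|^{-\gamma}/\gamma$, or $G=-\log|\mathbf z|$ if $\gamma=0$. Then
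$$
\mathbf K=\nabla^\perp G=(z_2,-z_1)|\mathbf z|^{-2-\gamma}.
$$
Define
$$
\Gamma(\mathbf z)=G(z_1,0)-G(\mathbf z)=\int_0^{|z_2|}\frac{s\,ds}{(z_1^2+s^2)^{1+\gamma/2}},
$$
$$
k_1(\mathbf z)=\frac1{|z_1|^\gamma}-\frac{z_1^2}{|\mathbf z|^{2+\gamma}},\qquad
k(\mathbf z)=k_1+\frac{z_2^2}{|\mathbf z|^{2+\gamma}}=\gamma\Gamma+\frac{2z_2^2}{|\mathbf z|^{2+\gamma}}.
$$
Integration in $z_1$ gives
$$
\int\Gamma\,dz_1=b|z_2|^{\alpha-1},\qquad \int k\,dz_1=\alpha b|z_2|^{\alpha-1},\qquad b=\frac1{1-\gamma}\int_{\mathbb R}\frac{ds}{(1+s^2)^{1+\gamma/2}}. \tag{2.1}
$$
We also have
$$
|z_1|^{-\gamma}\frac{z_2^2}{|\mathbf z|^2}\le k_1\le k\le2|z_1|^{-\gamma}. \tag{2.2}
$$
If $|z_2|\le2h$, then
$$
\Gamma+k+\frac{h|z_2|}{|\mathbf z|^{2+\gamma}}\lesssim M(z_1,h):=\frac h{|z_1|^{1+\gamma}}\min\Big\{1,\frac h{|z_1|}\Big\}\le\frac{h^\alpha}{z_1^2}. \tag{2.3}
$$

The linearized front operator is
$$
\mathcal Lf=-G(\cdot,0)*f_x=\mathrm{p.v.}\int\frac{z_1}{|z_1|^{2+\gamma}}f(x')\,dx'.
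$$
Its symbol is a positive multiple of $-i|\xi|^\gamma\operatorname{sgn}\xi$. In particular, $\mathcal L=\pi H$ if $\alpha=2$.

### 2.2. Weights

For $\lambda\ge1$, let $\langle x\rangle=\lambda+|x|$ and
$$
\mu(s)=1-(\lambda/s)^{1/4},\qquad w(x)=\int_\lambda^\infty\frac{s\,d\mu(s)}{\pi(x^2+s^2)},\qquad g(x)=\int_{-\infty}^xw,\qquad D=\frac{g-g'}{z_1}.
$$
The function $g$ increases from $0$ to $1$.

**Lemma 2.1.** *Uniformly in $\lambda\ge1$,*
$$
w\approx\lambda^{1/4}\langle x\rangle^{-5/4},\qquad |w'-w|+|D-w|\lesssim\lambda^{-1}w\,\big(|z_1|+|z_1|^{5/4}\big). \tag{2.4}
$$
*Moreover, for real $f\in L^2$,*
$$
-\operatorname{Re}\int gf_+^2\,dx=\int_\lambda^\infty\mu(s)\operatorname{Im}\big[f_+(is)^2\big]\,ds. \tag{2.5}
$$

*Proof.* The size of $w$ follows from its definition, as does the bound $|w_x|\le w/\lambda$. The latter gives the estimate for $w'-w$ when $|z_1|\le\lambda$. Otherwise we use $w'\lesssim w(|z_1|/\lambda)^{5/4}$. The estimate for $D$ follows because $D$ is the average of $w$ between $x$ and $x'$.

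Let $g_s=\frac12+\frac1\pi\arctan(x/s)$. Cauchy's formula gives $\partial_s\int g_sf_+^2=-if_+(is)^2$, and $\int g_sf_+^2\to\frac12\int f_+^2=0$ as $s\to\infty$. Hence
$$
\int g_sf_+^2\,dx=i\int_s^\infty f_+(i\tau)^2\,d\tau.
$$
Integrating against $d\mu(s)$ gives (2.5). ∎

## 3. Weak solutions and balance laws

Let $\sigma=\bar\theta-\theta$. The condition $0\le\theta\le1$ means that $|\sigma|\le1$ and $y\sigma\ge0$. Define
$$
\varphi(x)=\int\sigma\,dy,\qquad m(x)=\int|\sigma|\,dy,\qquad\rho(x)=\int y\sigma\,dy.
$$
If $0\le f\le1$, then $\int_0^\infty yf\,dy\ge\frac12(\int_0^\infty f\,dy)^2$. Applying this on each side of $y=0$, we get
$$
\varphi^2\le2\rho,\qquad m^2\le4\rho,\qquad\int\rho\,dx=P. \tag{3.1}
$$

The velocity is $\mathbf u=\bar{\mathbf u}+\mathbf v$, where $\mathbf v=-\mathbf K*\sigma$. For every $r>0$,
$$
\int\frac{|\sigma'|}{|\mathbf z|^{1+\gamma}}\,d\mathbf x'\lesssim r^{1-\gamma}+\int\frac{m'\,dx'}{(r+|z_1|)^{1+\gamma}}\lesssim r^{1-\gamma}+r^{-1/2-\gamma}P^{1/2}. \tag{3.2}
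$$
Thus $\mathbf v$ is bounded, continuous, and divergence-free.

**Definition 3.1.** A *weak solution* on a time interval $I$ is a weak-$*$ continuous map $\theta:I\to L^\infty(\mathbb R^2)$ such that $0\le\theta\le1$, the impulse is locally bounded in time, and $\theta_t+\nabla\cdot(\mathbf u\theta)=0$ in distributions.

For a smooth graph $\theta=\mathbf 1_{\{y>\varphi\}}$, the two meanings of $\varphi$ agree. Integration in $y'$ shows that the velocity on the graph is
$$
u_1=\int\Gamma(z_1,\varphi-\varphi')\,dx',\qquad u_2=\mathcal L\varphi+\int\Gamma(z_1,\varphi-\varphi')\varphi_x'\,dx'.
$$
The kinematic condition $\varphi_t=u_2-u_1\varphi_x$ is therefore
$$
\varphi_t=\mathcal L\varphi-\int\Gamma(z_1,\varphi-\varphi')(\varphi_x-\varphi_x')\,dx'. \tag{3.3}
$$
For $1<\alpha<2$, this is the front equation of [HSZ2]. Its solutions in $C(I;H^3)$ are weak solutions in our sense.

For any weak solution and any compactly supported Lipschitz function $F$,
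$$
\Big[\int F\sigma\,d\mathbf x\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big\{\int\sigma\,\mathbf u\cdot\nabla F\,d\mathbf x+\int(Fv_2)(x,0)\,dx\Big\}dt. \tag{3.4}
$$
Since $\sigma$ and $\mathbf u\sigma$ are integrable on $|y|>1$, it suffices that $F$ be bounded, Lipschitz, and compactly supported in $x$.

**Lemma 3.2.** *The impulse of a weak solution is constant. For the weights in Section 2.2,*
$$
\Big[\int g\rho\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big\{b\int w|y|^\alpha|\sigma|\,d\mathbf x+\iint_<\frac{Dz_1^2-(wy-w'y')z_2}{|\mathbf z|^{2+\gamma}}\,\sigma\sigma'\Big\}dt, \tag{3.5}
$$
*and all the integrals converge absolutely.*

*Proof.* Let $y_R=\max\{-R,\min\{y,R\}\}$ and $f\in C_c^\infty(\mathbb R)$. We take $F=f(x)y_R$ in (3.4) and symmetrize the term $\int fv_2\sigma$. This gives
$$
\Big[\int fy_R\sigma\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big\{\int f_xy_R\big(b|y|^{\alpha-1}+v_1\big)\sigma-\int_{|y|>R}fv_2\sigma+\frac12\iint\frac{(f-f')z_1}{|\mathbf z|^{2+\gamma}}\sigma\sigma'\Big\}dt.
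$$

The identity extends to smooth $f$ for which $|f|+(1+|x|)|f_x|$ is bounded. Indeed, the standard cutoffs $f_n$ of such a function satisfy $|f_n-f_n'|\lesssim|z_1|/(1+|x|+|x'|)$ uniformly in $n$, and
$$
\iint\frac{mm'\,dx\,dx'}{|z_1|^\gamma(1+|x|+|x'|)}\lesssim\|m\|_{L^2}^2. \tag{3.6}
$$
Here we used Young's inequality for $|z_1|\le1$ and Hilbert's inequality for $|z_1|>1$.

The integral over $|y|>R$ is $O(1/R)$. Taking $f=1$ and $R\to\infty$ shows that $P$ is constant. Taking $f=g$ gives (3.5), by monotone convergence in the term containing $b$ and dominated convergence in the others. ∎

**Lemma 3.3.** *For $f\in C_c^\infty(\mathbb R)$,*
$$
\Big[\int f\varphi\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big\{-\int\varphi\,\mathcal Lf\,dx+\mathcal R(f)\Big\}dt, \tag{3.7}
$$
*where*
$$
\mathcal R(f)=\int\sigma\int(f_x-f_x')\Gamma(z_1,y)\,dx'\,d\mathbf x-\iint_<\frac{(f_x-f_x')z_2}{|\mathbf z|^{2+\gamma}}\sigma\sigma'.
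$$
*Both terms are bounded, with absolute values inside the integrals, by a constant times*
$$
\int|\sigma|\int|f_x-f_x'|\,M(z_1,|y|)\,dx'\,d\mathbf x. \tag{3.8}
$$

*Proof.* Take $F=f(x)$ in (3.4). Fubini's theorem and an integration by parts give
$$
\int f(x)v_2(x,0)\,dx=\int\sigma\int f_x'\,G(z_1,y)\,dx'\,d\mathbf x=-\int\varphi\,\mathcal Lf\,dx-\int\sigma\int f_x'\,\Gamma(z_1,y)\,dx'\,d\mathbf x.
$$
By (2.1), the shear term $\int f_x\bar u_1\sigma$ combines with the last integral to give the first term of $\mathcal R$. The second term of $\mathcal R$ is the symmetrization of $\int f_xv_1\sigma$. The bound (3.8) follows from (2.3) and $|\sigma'|\le1$. ∎

## 4. Asymptotic stability for large initial data

Set
$$
\beta=\frac2{1+\alpha}\quad\text{if }1<\alpha<2,\qquad\qquad\beta=\frac12\quad\text{if }\alpha=2.
$$

**Theorem 4.1 (Main theorem).** *Let $1<\alpha\le2$, and let $\theta$ be a weak solution on $[0,\infty)$. If $\alpha=2$, assume that $\sup_t\|\mathbf u-\bar{\mathbf u}\|_{L^2}<\infty$.*

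*(i) If $0\le R(t)=o(t^\beta)$, then*
$$
\int_{x<R(t)}|y|\,|\theta-\bar\theta|\,d\mathbf x+\sup_{x<R(t),\ y\in\mathbb R}|\mathbf u-\bar{\mathbf u}|\longrightarrow0\qquad\text{as }t\to\infty. \tag{4.1}
$$

*(ii) If $\theta(0)-\bar\theta$ has compact support and $R(t)=t^{\beta_0}$ with $\beta_0<\beta$, then the left-hand side of (4.1) is $O(t^{-c})$ for some $c=c(\alpha,\beta_0)>0$.*

*(iii) If $\alpha<2$, then for all $a\in\mathbb R$ and $R>0$,*
$$
\int_0^\infty\int_{|x-a|<R}|y|^\alpha|\theta-\bar\theta|\,d\mathbf x\,dt\le C_\alpha\big(R+P^{1/3}\big)P. \tag{4.2}
$$

By Proposition A.1, such solutions exist for all data satisfying (1.2) when $\alpha<2$, and for all such data of finite energy when $\alpha=2$.

For $1<\alpha<2$, the theorem applies in particular to every global $H^3$ solution of (3.3), with no smallness or weighted assumption. It gives $\|\varphi(t)\|_{L^2(-\infty,R(t))}\to0$.

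**Corollary 4.2.** *Under the hypotheses of Theorem 4.1, suppose that $\theta(x,y,t+\tau)=\theta(x-c\tau,y,t)$ for some $\tau>0$ and $c\le0$. Then $\theta=\bar\theta$. In particular, the planar front is the only steady or time-periodic solution in this class.*

*Proof.* The impulse in $x<R$ at time $n\tau$ is at least its initial value, and it tends to zero as $n\to\infty$. This holds for every $R\ge0$. ∎

The theorem is trivial if $P=0$. By the scaling symmetry $\theta\mapsto\theta(r\mathbf x,r^\gamma t)$, we assume from now on that $P=1$. Constants may depend on $\alpha$ and, when $\alpha=2$, on $\sup_t\|\mathbf v\|_{L^2}$. They do not depend on $\lambda$.

We introduce the corrected density
$$
q=\rho-\operatorname{Re}\varphi_+^2=\rho-\tfrac14\varphi^2+\tfrac14(H\varphi)^2,\qquad Q(t)=\int gq\,dx.
$$
By (3.1),
$$
\tfrac12\rho\le q\le\rho+\tfrac14(H\varphi)^2,\qquad\int q\,dx=1,\qquad0\le Q\le1. \tag{4.3}
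$$
The inverted pairs are measured by
$$
\mathcal N=\int w|\sigma|\,n\,d\mathbf x\ge0,\qquad
n(\mathbf x)=\begin{cases}\displaystyle\int_{|y'|<|y|}k(\mathbf z)\,\theta'\,d\mathbf x',&y>0,\\[3mm]\displaystyle\int_{|y'|<|y|}k(\mathbf z)(1-\theta')\,d\mathbf x',&y<0.\end{cases}
$$
We also define
$$
\mathcal A=\int w\,e(y)|\sigma|\,d\mathbf x,\qquad\mathcal B=\frac12\iint\frac{D\,\varphi\varphi'}{|z_1|^\gamma}\,dx\,dx',\qquad\mathcal D=\int_0^\lambda s^{-\gamma}\int w|\chi_s*\varphi|^2\,dx\,ds.
$$
Here $e(y)=|y|^\alpha$ if $\alpha<2$. If $\alpha=2$, we instead set $e(y)=|y|^{3/2}+y^2$ and $\mathcal D=0$. Lemma 3.2 shows that $\mathcal A$ is locally integrable in time, and (3.6) shows that $\mathcal B$ is a bounded quadratic form on $L^2$.

**Proposition 4.3 (Monotonicity).** *There is $\lambda_0$ such that, for $\lambda\ge\lambda_0$ and $t_1<t_2$,*
$$
Q(t_2)-Q(t_1)\ge c\int_{t_1}^{t_2}\mathcal A\,dt\qquad\text{if }\alpha<2, \tag{4.4}
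$$
$$
Q(t_2)-Q(t_1)\ge\frac12\int_{t_1}^{t_2}\mathcal N\,dt-C(t_2-t_1)\lambda^{-11/5}\qquad\text{if }\alpha=2. \tag{4.5}
$$

The proposition rests on three lemmas.

**Lemma 4.4 (Flux estimate).** *For $\lambda\ge1$,*
$$
\Big[\int g\rho\,dx\Big]_{t_1}^{t_2}\ge\int_{t_1}^{t_2}\big(\mathcal B+\mathcal N-C\lambda^{-1}\mathcal A\big)\,dt.
$$

**Lemma 4.5 (Quadratic correction).** *For $\lambda\ge1$,*
$$
\Big[-\operatorname{Re}\int g\varphi_+^2\,dx\Big]_{t_1}^{t_2}\ge\int_{t_1}^{t_2}\big(c\mathcal D-\mathcal B-C\lambda^{-1}\mathcal A\big)\,dt.
$$

**Lemma 4.6 (Coercivity).** *There is a constant $Y\ge1$ with the following properties. If $\alpha<2$ and $\lambda\ge Y$, then $\mathcal A\lesssim\mathcal D+\mathcal N$. If $\alpha=2$, $Y\le\ell\le\lambda$, and $0<h\le1$, then*
$$
\int_{|y|>h}w\,(|y|+y^2)|\sigma|\,d\mathbf x\lesssim\frac1{\lambda\ell}+\frac\ell{h^2}\mathcal N. \tag{4.6}
$$

*Proof of Proposition 4.3.* Adding Lemmas 4.4 and 4.5, we get
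$$
Q(t_2)-Q(t_1)\ge\int_{t_1}^{t_2}\big(c\mathcal D+\mathcal N-C\lambda^{-1}\mathcal A\big)\,dt.
$$
If $\alpha<2$, then Lemma 4.6 gives (4.4) for large $\lambda$.

If $\alpha=2$, we use $e(y)\le2h^{1/2}|y|$ on $|y|\le h$, the bound $w\lesssim\lambda^{-1}$, and (4.6) with $h=\ell^{-2}$. This gives
$$
\mathcal A\lesssim(\lambda\ell)^{-1}+\ell^5\mathcal N.
$$
We obtain (4.5) by taking $\ell=c_0\lambda^{1/5}$, with $c_0$ small and then $\lambda_0$ large. ∎

*Proof of Theorem 4.1.* Proposition 4.3 applies to every translate of the solution in $x$. Since $0\le Q\le1$ and $w\gtrsim\lambda^{-1}$ on $|x|\le\lambda$, part (iii) follows from (4.4) with $\lambda=R+\lambda_0$, after we undo the scaling. We prove (i) and (ii) in three steps.

**1. Time averages.** For large $\Lambda$, let
$$
\varepsilon(\Lambda,T)=\frac1T\int_0^T\int_{|x|<\Lambda}\rho\,dx\,dt.
$$
Suppose that $\alpha<2$, and put $A(x)=\int|y|^\alpha|\sigma|\,dy$. Then $\rho\le h^2+h^{1-\alpha}A$ for every $h>0$, so $\rho\lesssim A^\beta$. Jensen's inequality and (4.2) give
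$$
\varepsilon(\Lambda,T)\lesssim\Lambda T^{-\beta}. \tag{4.7}
$$

If $\alpha=2$, we use (4.6) with $\lambda=\Lambda$ and $h^2=(\Lambda\ell)^{-1}$. The region $|y|\le h$ contributes at most $2\Lambda h^2$, so
$$
\int_{|x|<\Lambda}\rho\,dx\lesssim\ell^{-1}+\ell^2\Lambda^2\mathcal N.
$$
We average in time, use (4.5), and choose $\ell=(\Lambda^2/T+\Lambda^{-1/5})^{-1/3}$. This choice satisfies $Y\le\ell\le\Lambda$ when $\Lambda$ is large and $\Lambda^2/T$ is small, and then
$$
\varepsilon(\Lambda,T)\lesssim\big(\Lambda^2/T+\Lambda^{-1/5}\big)^{1/3}. \tag{4.8}
$$

**2. Decay of the impulse.** For large $T$ and a parameter $N\ge2$, set
$$
\lambda=2R(T)+T^{7/15},\qquad\Lambda=N^2\lambda,\qquad S_a(t)=\int\big(1-g(x-a)\big)q(x,t)\,dx.
$$
Since $T\lambda^{-11/5}\le T^{-2/75}$, Proposition 4.3 gives in all cases
$$
S_a(t_2)\le S_a(t_1)+CT^{-2/75}\qquad\text{for }0\le t_1\le t_2\le T. \tag{4.9}
$$

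Choose $t_*\in[0,T]$ such that $\int_{|x|<\Lambda}\rho(t_*)\,dx\le\varepsilon(\Lambda,T)$. For $|x|<N\lambda$, the Cauchy–Schwarz inequality gives $|H(\varphi\mathbf 1_{\{|x|>\Lambda\}})|\lesssim\Lambda^{-1/2}$. Since $H$ is bounded on $L^2$, it follows from (3.1) and (4.3) that
$$
\int_{|x|<N\lambda}q(t_*)\,dx\lesssim\varepsilon(\Lambda,T)+N^{-1}.
$$

By (2.4), we have $1-g\gtrsim1$ on $x\le\lambda$ and $1-g\lesssim N^{-1/4}$ on $x\ge N\lambda/2$. Hence
$$
\int_{x<\lambda}\rho(T)\,dx\lesssim S_0(T),\qquad S_0(t_*)\lesssim S_{-N\lambda}(t_*)+\varepsilon(\Lambda,T)+N^{-1/4},
$$
$$
S_{-N\lambda}(0)\lesssim\int_{x<-N\lambda/2}q(0)\,dx+N^{-1/4}.
$$
Connecting these inequalities by (4.9), we obtain
$$
\int_{x<\lambda}\rho(T)\,dx\lesssim\int_{x<-N\lambda/2}q(0)\,dx+\varepsilon(N^2\lambda,T)+N^{-1/4}+T^{-2/75}. \tag{4.10}
$$

As $T\to\infty$, we have $\lambda\to\infty$ and $\lambda=o(T^\beta)$. By (4.7) and (4.8), the upper limit of the right-hand side is $O(N^{-1/4})$. Since $N$ is arbitrary, the left-hand side tends to zero.

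In case (ii), $q(x,0)=O(x^{-2})$ as $|x|\to\infty$. Taking $N$ to be a sufficiently small positive power of $T$ in (4.10) gives an algebraic rate.

**3. Decay of the velocity.** If $x<R(T)$, then $x<\lambda/2$. The first inequality in (3.2) gives
$$
|\mathbf v(\mathbf x,T)|\lesssim r^{1-\gamma}+r^{-1/2-\gamma}\Big(\int_{x'<\lambda}\rho(T)\,dx'\Big)^{1/2}+\lambda^{-1/2-\gamma}.
$$
Optimizing in $r$ completes the proof of (i) and (ii). ∎

## 5. Flux estimate

*Proof of Lemma 4.4.* Since $wy-w'y'=wz_2+(w-w')y'$, the kernel in (3.5) equals
$$
\frac D{|z_1|^\gamma}-wk-(D-w)k_1-(w-w')\frac{y'z_2}{|\mathbf z|^{2+\gamma}}. \tag{5.1}
$$
The first term contributes $\mathcal B$.

The second term combines with the shear. By (2.1), for $y>0$,
$$
by^\alpha=\int_{0<y'<y}k\,d\mathbf x'=\int_{|y'|<y}k\,\bar\theta'\,d\mathbf x'.
$$
Using $\theta=\bar\theta-\sigma$, and the reflected identity for $y<0$, we find that
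$$
b|y|^\alpha-\operatorname{sgn}(y)\int_{|y'|<|y|}k\,\sigma'\,d\mathbf x'=n(\mathbf x). \tag{5.2}
$$
Thus the first integral in (3.5) and the second term in (5.1) together contribute exactly $\mathcal N$.

By (2.2) and (2.4), the remaining terms contribute at most $C\lambda^{-1}\int w|\sigma|J\,d\mathbf x$ in absolute value, where, with $h=|y|$,
$$
J(\mathbf x)=\int_{|y'|<h}\big(|z_1|+|z_1|^{5/4}\big)\Big(k+\frac{h|z_2|}{|\mathbf z|^{2+\gamma}}\Big)|\sigma'|\,d\mathbf x'.
$$
It remains to show that $J\lesssim h^\alpha$.

By (2.3) and (3.1), the region $|z_1|>1$ contributes at most
$$
Ch^\alpha\int_{|z_1|>1}|z_1|^{-3/4}m'\,dx'\lesssim h^\alpha.
$$
Consider next the region $|z_1|\le1$. If $h\le1$, then (2.3) and $|\sigma'|\le1$ bound its contribution by
$$
Ch^2\int_{-1}^1|z_1|^{-\gamma}dz_1\lesssim h^\alpha.
$$
If $h>1$, we use $|z_1|k\le2$ and $|z_1z_2|\le|\mathbf z|^2$ to get the bound
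$$
Ch+Ch\int_{|z_1|\le1}|\mathbf z|^{-\gamma}|\sigma'|\,d\mathbf x'\lesssim h\Big(1+\int_{|z_1|\le1}m'\,dx'\Big)\lesssim h^\alpha.\qquad∎
$$

## 6. Quadratic correction

*Proof of Lemma 4.5.* We differentiate (2.5) in time, using (3.7) with $f=c_s$.

**1. The nonlinear terms.** Define
$$
\Delta(x,x')=\begin{cases}|z_1|\langle x\rangle^{-5/2},&|z_1|\le\langle x\rangle/2,\\ \langle x\rangle^{-3/2}+\langle x'\rangle^{-3/2},&|z_1|>\langle x\rangle/2.\end{cases}
$$
We claim that
$$
\int\Delta(x,x')M(z_1,h)\,dx'\lesssim\langle x\rangle^{-2}e(h)\lesssim\lambda^{-1}w(x)e(h). \tag{6.1}
$$
On $|z_1|>\langle x\rangle/2$, the first inequality follows from $M\le h^\alpha z_1^{-2}$. On the complementary region, it follows from $\int|z_1|M\,dz_1\lesssim h^\alpha$ if $\gamma>0$, and from $M\le h^{3/2}|z_1|^{-3/2}$ if $\gamma=0$. The second inequality follows from (2.4).

For fixed $s$ and $\lambda$, the standard cutoffs $f$ of $c_s$ converge to $c_s$ in $H^1$ and satisfy $|f_x-f_x'|\le C_{s,\lambda}\Delta$ uniformly. By (3.8), (6.1), and the local integrability of $\mathcal A$, the identity (3.7) therefore holds for $f=c_s$. Thus $\varphi_+(is)$ is absolutely continuous in time, and
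$$
\frac d{dt}\varphi_+(is)=(\mathcal L\varphi)_+(is)+\mathcal R(c_s).
$$

We have $|\varphi_+(is)|\lesssim s^{-1/2}$, and
$$
\int_\lambda^\infty s^{-1/2}|\partial_x^jc_s(x)|\,ds\lesssim\langle x\rangle^{-1/2-j}\qquad(j=1,2).
$$
Consequently $\int_\lambda^\infty s^{-1/2}|\partial_xc_s(x)-\partial_xc_s(x')|\,ds\lesssim\Delta$. By (3.8) and (6.1),
$$
\int_\lambda^\infty|\varphi_+(is)\,\mathcal R(c_s)|\,ds\lesssim\lambda^{-1}\mathcal A.
$$

It now follows from (2.5) and Fubini's theorem that
$$
\Big[-\operatorname{Re}\int g\varphi_+^2\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\big(\mathcal C+O(\lambda^{-1}\mathcal A)\big)\,dt,
$$
where
$$
\mathcal C=2\int_\lambda^\infty\mu(s)\operatorname{Im}\big[\varphi_+(is)(\mathcal L\varphi)_+(is)\big]\,ds.
$$
This integral converges absolutely and defines a bounded quadratic form on $L^2$. To see this, write $(\mathcal L\varphi)_+(is)=(e^{-\lambda|\partial_x|}\mathcal L\varphi)_+(i(s-\lambda))$ and use Hilbert's inequality.

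**2. The linear terms.** It remains to prove that
$$
\mathcal B+\mathcal C\ge c\mathcal D\qquad\text{for every real }\varphi\in L^2. \tag{6.2}
$$
By continuity and Fatou's lemma, we may assume that $\hat\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$. Symmetrization shows that $\mathcal B=\int g\varphi\,\mathcal L\varphi\,dx$. Hence $\mathcal B+\mathcal C$ is the derivative, along the linear flow $e^{t\mathcal L}$, of
$$
\int g\big(\tfrac12\varphi^2-\operatorname{Re}\varphi_+^2\big)\,dx=\int g|\varphi_+|^2\,dx.
$$
That is,
$$
\mathcal B+\mathcal C=2\operatorname{Re}\int g\,\overline{\varphi_+}\,\mathcal L\varphi_+\,dx.
$$
If $\alpha=2$, then $\mathcal L\varphi_+=-i\pi\varphi_+$, and both sides of (6.2) vanish.

If $\alpha<2$, we use the representation
$$
\xi^\gamma=\frac{\sin\pi\gamma}\pi\int_0^\infty\frac{\xi}{1+s\xi}\,s^{-\gamma}ds\qquad(\xi>0),
$$
familiar from Löwner's theory of operator monotone functions. Let $\psi_s=(1+s|\partial_x|)^{-1}\varphi_+$. Then
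$$
\mathcal L\varphi_+=-c\int_0^\infty s^{-\gamma}\partial_x\psi_s\,ds,\qquad\varphi_+=\psi_s-is\,\partial_x\psi_s.
$$
The second identity gives $2\operatorname{Re}(\overline{\varphi_+}\,\partial_x\psi_s)=\partial_x|\psi_s|^2$. Integrating by parts, we obtain
$$
\mathcal B+\mathcal C=c\int_0^\infty s^{-\gamma}\int w|\psi_s|^2\,dx\,ds.
$$

Finally, $\chi_s*\varphi=2\kappa_s*\operatorname{Re}\psi_s$, where $\kappa=(1+|\partial_x|)\chi$ and $\kappa_s=s^{-1}\kappa(\cdot/s)$. We have $|\kappa(x)|\lesssim(1+|x|)^{-2}$. For $s\le\lambda$, (2.4) gives $(w/w')^{1/2}\lesssim(1+|z_1|/s)^{5/8}$. Young's inequality therefore yields
$$
\int w|\chi_s*\varphi|^2\,dx\lesssim\int w|\psi_s|^2\,dx,
$$
which proves (6.2). ∎

## 7. Coercivity estimate

The idea is that fluid displaced to height $y$ either belongs to a wave that is visible in a local average of $\varphi$, or belongs to many inverted pairs.

*Proof of Lemma 4.6.*

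**1. Large heights.** Let $h=|y|$. Using (2.2) on $|z_1|\le1$ and (2.3) elsewhere, we get
$$
\int_{|y'|<h}k|\sigma'|\,d\mathbf x'\lesssim h+h\int_{|z_1|>1}\frac{m'}{|z_1|^{1+\gamma}}\,dx'\lesssim h.
$$
Since $\alpha>1$, it follows from (5.2) that there is $Y\ge1$ such that
$$
n(\mathbf x)\ge\tfrac12b|y|^\alpha\qquad\text{for }|y|\ge Y. \tag{7.1}
$$

**2. A pointwise inequality.** For $y>0$, let
$$
\tilde n(\mathbf x)=\int_{|z_1|\le\lambda,\ y'<y}k\,\theta'\,d\mathbf x'.
$$
For $y<0$, define $\tilde n$ by integrating $k(1-\theta')$ over $|z_1|\le\lambda$, $y'>y$. Then
$$
\int w|\sigma|\,\tilde n\,d\mathbf x\lesssim\mathcal N. \tag{7.2}
$$
Indeed, the pairs with $|y'|<|y|$ are counted in $n(\mathbf x)$. In the other pairs, $\mathbf x$ and $\mathbf x'$ lie on opposite sides of the axis, and the integrand in (7.2) is $wk|\sigma\sigma'|$. These pairs are counted in $n(\mathbf x')$, and $w\approx w'$ because $|z_1|\le\lambda$.

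Suppose that $0<y\le\ell\le\lambda$. Since $\sigma\ge0$ above the axis,
$$
\varphi(x')\ge\frac y2-\int_{-\infty}^{y/2}\theta(x',y')\,dy'.
$$
For $|z_1|\le\ell$ and $y'<y/2$, (2.2) gives $k\gtrsim y^2\ell^{-2-\gamma}$. Averaging against $\chi_\ell(z_1)$, and arguing symmetrically for $y<0$, we obtain
$$
|y|\lesssim|\chi_\ell*\varphi(x)|+\ell^{1+\gamma}y^{-2}\,\tilde n(\mathbf x)\qquad\text{for }0<|y|\le\ell\le\lambda. \tag{7.3}
$$

**3. The case $\alpha<2$.** For $|y|\le Y$, take $\ell=|y|$ in (7.3). One of the two terms on the right is $\gtrsim|y|$, and in either case
$$
|y|^\alpha\lesssim|y|^{-\gamma}|\chi_{|y|}*\varphi|^2+\tilde n.
$$
We multiply by $w|\sigma|$ and integrate. Using $|\sigma|\le1$, (7.1), and (7.2), we get $\mathcal A\lesssim\mathcal D+\mathcal N$.

**4. The case $\alpha=2$.** We first show that
$$
\|\chi_\ell*\varphi\|_{L^2}^2\lesssim\ell^{-1}\qquad\text{for }\ell\ge1. \tag{7.4}
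$$
This is the only use of the energy bound. Choose $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$, and let $\varphi_1=\int\sigma\,\eta(y/\ell)\,dy$. Then $\|\varphi-\varphi_1\|_{L^1}\le\ell^{-1}$, so
$$
\|\chi_\ell*(\varphi-\varphi_1)\|_{L^2}\lesssim\ell^{-3/2}.
$$
Since $\operatorname{curl}\mathbf v=2\pi\sigma$, an integration by parts and the Cauchy–Schwarz inequality give
$$
|\chi_\ell*\varphi_1(x)|^2\lesssim\ell^{-2}\int_{|z_1|\le\ell}|\mathbf v'|^2\,d\mathbf x'.
$$
Integration in $x$ proves (7.4).

We now prove (4.6). By (7.1), the region $|y|>Y$ contributes $O(\mathcal N)$. If $h<|y|\le Y$, then $|y|+y^2\lesssim|y|$, and (7.3) implies that
$$
|y|\lesssim|\chi_\ell*\varphi|\qquad\text{or}\qquad|y|\lesssim\ell h^{-2}\tilde n.
$$
By (7.4), points of the first kind contribute at most $C\int w|\chi_\ell*\varphi|^2dx\lesssim(\lambda\ell)^{-1}$. By (7.2), points of the second kind contribute at most $C\ell h^{-2}\mathcal N$. ∎

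This completes the proof of Theorem 4.1.

## Appendix A. Existence of global weak solutions

We adapt the usual compactness argument (compare [R]) to the unbounded shear.

**Proposition A.1.** *Let $1<\alpha\le2$, and let $\theta_0$ satisfy (1.2). Then there is a weak solution on $[0,\infty)$ with $\theta(0)=\theta_0$. If $\alpha=2$ and the data have finite energy, meaning that*
$$
\|\mathbf v_0\|_{L^2}^2+\int y^2|\sigma_0|\,d\mathbf x<\infty,
$$
*then the solution can be chosen so that $\sup_t\|\mathbf v\|_{L^2}<\infty$.*

For example, the energy is finite whenever $\sigma_0$ has compact support and mean zero.

*Proof.* **1. Approximation.** Let $\Phi=\zeta*\zeta$, where $\zeta\in C_c^\infty(\mathbb R^2)$ is radial, nonnegative, and nonzero. Set
$$
G_j(\mathbf z)=\int_{1/j}^j\Phi(\mathbf z/s)\,\frac{ds}{s^{1+\gamma}},\qquad\mathbf K_j=\nabla^\perp G_j,\qquad U_j(y)=\int\big[G_j(s,0)-G_j(s,y)\big]\,ds.
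$$
We normalize $\zeta$ so that $\mathbf K_j\to\mathbf K$ pointwise away from the origin. Then $|\mathbf K_j|\lesssim|\mathbf z|^{-1-\gamma}$ and $0\le\hat G_j\lesssim|\xi|^{-\alpha}$. Since $\Phi$ is positive definite, $0\le U_j\uparrow b|y|^{\alpha-1}$.

We solve the transport equation with velocity $\mathbf u_j=(U_j,0)-\mathbf K_j*\sigma_j$ and data $\sigma_j(0)=\sigma_0\mathbf 1_{\{|\mathbf x|<R_j\}}$, where $R_j\to\infty$. This velocity equals $\mathbf K_j*\theta_j$ plus a constant. Since $\mathbf K_j\in C_c^\infty$, Picard iteration gives a global area-preserving flow $X$, and $0\le\theta_j\le1$.

Let $\bar X$ be the flow of $(U_j,0)$. For fixed $j$ and bounded times,
$$
|\mathbf K_j*\sigma_j(\mathbf x)|\lesssim\sup_{|\mathbf a-\mathbf x|\le C}\big(|X-\bar X|(\mathbf a)+\mathbf 1_{\{|\mathbf a|<R_j\}}\big).
$$
Grönwall's inequality with truncated exponential weights gives $|X-\bar X|(\mathbf a)\lesssim e^{-|\mathbf a|}$. Outside a compact set, $\sigma_j$ is therefore supported in $|y|\lesssim e^{-|x|}$. This justifies the following computations.

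**2. Conserved quantities.** The analogue of (3.4) with $F=y$ shows that $\int y\sigma_j$ is constant, because $\mathbf K_j$ is odd.

Let $\Psi_j(y)=\int_0^yU_j$ and $\psi=G_j*\sigma_j+\Psi_j$, so that $\mathbf u_j=-\nabla^\perp\psi$. The energy
$$
E_j=\frac12\int\sigma_j\,G_j*\sigma_j\,d\mathbf x+\int\Psi_j\sigma_j\,d\mathbf x
$$
is a sum of nonnegative terms, and $\frac d{dt}E_j=-\int(\psi\psi_x)(x,0)\,dx=0$.

Suppose that $\alpha=2$ and the data have finite energy. The value of $E_j$ at $\sigma_0$ is bounded uniformly in $j$, by Plancherel's theorem and the identity $2\pi\sigma_0=\operatorname{curl}\mathbf v_0$. By dominated convergence, the same holds at $\sigma_j(0)$ if each $R_j$ is large enough. Since $|\xi|^2\hat G_j^2\lesssim\hat G_j$, we get
$$
\|\mathbf K_j*\sigma_j(t)\|_{L^2}^2\lesssim E_j\lesssim1.
$$

**3. Passage to the limit.** By (3.2), the velocities are locally bounded, uniformly in $j$ and $t$. The transport equation and the Arzelà–Ascoli theorem give a subsequence such that $\sigma_j(t)\to\sigma(t)$ weak-$*$ for every $t$. The limit is weak-$*$ continuous in time and satisfies $0\le\theta\le1$ and $P(t)\le P(0)$.

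The estimates in (3.2) control the singularity and the tail of the kernel uniformly in $j$. Hence $\mathbf K_j*\sigma_j\to\mathbf K*\sigma$ pointwise and boundedly, and we can pass to the limit in the equation. When $\alpha=2$, Fatou's lemma gives the $L^2$ bound for $\mathbf v$. ∎
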